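\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{dfntn}[theo]{Definition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{ass}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Pp}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
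\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\title[Murphy's law for threefold scrolls]{Murphy's law for Hilbert schemes of threefold scrolls over a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05, 14J30, 14J60; Secondary 14B12, 14J26}
\keywords{Scrolls, Hilbert scheme, Rational surfaces, Brill--Noether loci, Murphy's law}

\begin{document}

\begin{abstract}
Let $S$ be the blow-up of the plane at thirty or more general points. Every singularity of finite type over $\ZZ$ is shown to occur, up to smooth parameters, on the Hilbert scheme at a smooth, linearly normal threefold scroll over this one surface. The same is proved for Brill--Noether loci of stable rank-two bundles on $S$, for scrolls of every higher dimension, and for Hilbert schemes of smooth rational surfaces. Scrolls over Hirzebruch and del Pezzo surfaces, by contrast, always lift to characteristic zero.
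\end{abstract}

\maketitle

\section{Introduction}

The local ring of the Hilbert scheme at a variety $X\subset\Pp^n$ records all the ways in which $X$ can move. Since Mumford's non-reduced component \cite{Mu}, it has been known that this ring can be complicated even when $X$ is smooth. Vakil \cite{V} proved that it can be arbitrary. In his terminology, a parameter space satisfies \emph{Murphy's law} if every singularity of finite type over $\ZZ$ appears on it, up to smooth parameters. He established this for smooth curves and for smooth varieties of general type.

For varieties with a simple structure one hopes for much better. Arithmetically Cohen--Macaulay varieties of codimension two, for instance, are unobstructed \cite{El}. Scrolls are another natural class, since a scroll is determined by a base, a vector bundle and a space of sections. Non-special scrolls over curves are described in \cite{CCFM}. Several families of threefold scrolls over rational surfaces are studied in \cite{BF,BFF}. Fania and Flamini \cite{FF} treat a family of non-special threefold scrolls over the Hirzebruch surfaces $\FF_e$. They find a generically smooth component of the expected dimension, whose general point is a scroll over $\FF_0$ or $\FF_1$.

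A rational surface is unobstructed, so the obstructions of a scroll over it come from the bundle or from its sections. Obstructed unstable bundles appear in the work of Str{\o}mme \cite{St} and Walter \cite{W}, and disconnected moduli spaces on blow-ups of the plane in \cite{CH}. The behaviour of sections is the subject of Brill--Noether theory on surfaces, for which see \cite{CM,GLW,CHR,GK}. This leads to two questions:

\smallskip
\noindent (i) which singularities can the Hilbert scheme have at a smooth threefold scroll over a rational surface?

\smallskip
\noindent (ii) how does the answer depend on the surface?
\smallskip

Our main result, Theorem \ref{thm:main}, answers (i): \emph{all singularities occur, and they already occur over one fixed surface}. One may take the blow-up of $\Pp^2$ at $30$ general points, or any further blow-up of it, in any characteristic. The bundles can be chosen stable, and the threefolds unobstructed as abstract varieties. The theorem also gives Murphy's law for scrolls of each dimension at least four, and for smooth rational surfaces. Corollary \ref{cor:BN} gives it for Brill--Noether loci of stable rank-two bundles on the fixed surface.

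Concerning (ii), Theorem \ref{thm:tame} shows that Murphy's law over $\ZZ$ fails for Hirzebruch and del Pezzo bases: every scroll lifts to characteristic zero together with its embedding. For Hirzebruch bases, moreover, all components are unirational. Thus, for the blow-up of $\Pp^2$ at $s$ general points, the law fails if $s\le 8$ and holds if $s\ge 30$. We do not decide the intermediate cases.

The proof starts from one of Vakil's surfaces $Y\subset\Pp^5$, which we replace by three consecutive pieces of its graded module. Similar truncations are used by Erman \cite{Er} and Jelisiejew \cite{J}. We encode these pieces in a vector bundle on $S$ with a space of sections. The thirty points ensure that the evaluation map of these sections keeps constant rank under every deformation. We then pass to a very ample bundle of prescribed rank without changing the singularity. This last step rests on the universal extension by the canonical bundle, a form of the Serre correspondence which is also used in \cite{W}.

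The paper is organized as follows. Section \ref{S:not} fixes notation and states Vakil's theorem. In Section \ref{S:vb} we construct the bundle with sections attached to $Y$. In Section \ref{S:scrolls} we construct the scrolls and prove the main theorem. Section \ref{S:tame} deals with Hirzebruch and del Pezzo surfaces, and Section \ref{S:ex} contains examples.

\section{Notation and Preliminaries}\label{S:not}

We use the following notation.
\begin{itemize}
\item[] $k$ is an algebraically closed field of any characteristic;
\item[] $\Lambda$ is $k$ in characteristic zero, and the ring of Witt vectors $W(k)$ otherwise;
\item[] $A$ is an Artin local $\Lambda$-algebra with residue field $k$, and $A'\to A$ is a small extension;
\item[] a subscript $A$ denotes a flat deformation over $A$;
\item[] $S$ is a smooth projective rational surface over $k$, with canonical bundle $K$.
\end{itemize}
Line bundles are written additively, and $\Pp(\cE)$ parametrizes rank-one quotients. Vector spaces come with a chosen basis, so that $V\otimes A$ denotes a free $A$-module. A \emph{scroll} over $S$ is a projective bundle $\Pp(\cE)\subset\Pp^n$ embedded by sections of $\Oc_{\Pp(\cE)}(1)$.

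A morphism $F\to G$ of deformation functors is \emph{smooth} if $F(A')\to F(A)\times_{G(A)}G(A')$ is always onto. We write $F\sim G$ if $F$ and $G$ are joined by a chain of smooth morphisms. All the functors below have hulls, and $F\sim G$ means that the hulls become isomorphic after adjoining power series variables (cf.\ \cite[Ch.~2]{Se}).

If $Z$ is a scheme of finite type over $\ZZ$ and $z\in Z(k)$, then $(Z,z)$ denotes the functor of liftings of $z$. For $X\subset\Pp^n_k$, we write $\Hilb_X$ for the corresponding functor of the Hilbert scheme of $\Pp^n_{\ZZ}$ at $[X]$.

\begin{theo}[Vakil]\label{thm:V}
For every $(Z,z)$ there is a smooth surface $Y\subset\Pp^5_k$ with $H^1(\Oc_Y)=0$ and $\Hilb_Y\sim(Z,z)$.
\end{theo}

This is \cite[Main Theorem 1.1]{V} for the Hilbert scheme of nonsingular surfaces in $\Pp^5$. The regularity of the surfaces used there is proved in \cite[\S 4]{V}. The statement passes to $k$-points because a non-empty fibre of a smooth morphism over a $k$-point has a $k$-point.

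We shall use three standard facts.

\smallskip
\noindent (D1) If $\cF$ is coherent and $H^1(\cF)=0$, then $H^0(\cF_{A'})\to H^0(\cF_A)$ is onto. In that case $H^0(\cF_A)$ is free and commutes with base change.

\smallskip
\noindent (D2) One has $H^1(\Oc_S)=H^2(\Oc_S)=H^2(T_S)=0$. Thus $S$ is unobstructed, and a line bundle $L$ has a unique extension $L_A$ to any $S_A$. Any lifting of $V\otimes L_A$ to $S_{A'}$ is isomorphic, as a lifting, to $V\otimes L_{A'}$.

\smallskip
\noindent (D3) Let $f\colon X\to S$ be a projective morphism with $Rf_*\Oc_X=\Oc_S$. Every $X_A$ maps to the deformation $S_A$ defined by $\Oc_{S_A}=f_*\Oc_{X_A}$ (cf.\ \cite[\S 1]{Wa}). If $f$ is the blow-up of a point, then $X_A$ is the blow-up of a section of $S_A$. Moreover, for a vector bundle $\cF$ on $S$, every deformation of $f^*\cF$ is the pull-back of its direct image.

\begin{dfntn}
For a coherent sheaf $\cE$ on $S$, let $\Def^s(S,\cE)$ be the functor of deformations $(S_A,\cE_A)$ such that $H^0(\cE_A)\to H^0(\cE)$ is onto. For a vector bundle $\cF$ with a map $\sigma\colon V\otimes\Oc_S\to\cF$, let $\Def(S,\cF,\sigma)$ be the functor of deformations of the triple.
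\end{dfntn}

Suppose $H^2(\cE)=0$. Then the cohomology of $\cE_A$ is computed, compatibly with base change, by a complex
\begin{equation}\label{eq:complex}
A^{h^0(\cE)}\stackrel{d}{\longrightarrow}A^{h^1(\cE)},\qquad d\otimes k=0.
\end{equation}
Hence $(S_A,\cE_A)$ lies in $\Def^s(S,\cE)$ if and only if $d=0$, that is, if and only if $H^1(\cE_A)$ is free.

\section{Some vector bundles over blow-ups of the plane}\label{S:vb}

Throughout this section we work under the following hypotheses.

\begin{ass}\label{ass}
$L$ is a line bundle on $S$ and $U:=H^0(L)$. Moreover:
\begin{itemize}
\item[(i)] $L$ is globally generated, $\dim U=6$, and $H^1(L)=H^1(2L)=0$;
\item[(ii)] $\Sym^2U\to H^0(2L)$ is injective;
\item[(iii)] $H^0(2L-K)=0$.
\end{itemize}
\end{ass}

\begin{lemma}\label{lem:30}
Let $S$ be the blow-up of $\Pp^2$ at $30$ general points, with line class $H$ and exceptional curves $E_i$. Then $L=7H-\sum E_i$ satisfies Assumptions \ref{ass}.
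\end{lemma}

\begin{proof}
(i) These conditions are open, so we may take the points general on a smooth septic. Its strict transform $C$ has genus $15$, and $L|_C$ is a general line bundle of degree $19$. Hence $L|_C$ is non-special and globally generated, with five sections. Also $2L|_C$ is non-special, since it has degree $38$. The assertions follow from the sequences $0\to(j-1)L\to jL\to jL|_C\to0$ for $j=1,2$.

(ii) Take eight general linear forms $\ell_1,\dots,\ell_8$ and the $28$ points $\ell_i=\ell_j=0$. A sextic through these points would contain the eight lines. So the points impose independent conditions on sextics, and hence on septics. The septics through them therefore have the basis $\ell_1\cdots\ell_8/\ell_i$, $1\le i\le 8$.

A quadratic relation among these septics reads $\sum_{i\le j}a_{ij}/(\ell_i\ell_j)=0$. The double pole along $\ell_i=0$ gives $a_{ii}=0$. Multiplying by $\ell_i\ell_j$ and evaluating at $\ell_i=\ell_j=0$ then gives $a_{ij}=0$. By semicontinuity, the septics through $28$ general points satisfy no quadratic relation. The same holds for the subspace of those through two more points.

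(iii) We must show that no curve of degree $17$ has $30$ general triple points. We use the Horace method \cite{Hi} with a smooth cubic $\Gamma$. Suppose that multiplicities are assigned at general points of $\Gamma$ and add up to at least $3t>0$. Then every curve of degree $t$ with these multiplicities contains $\Gamma$. Indeed, its restriction to $\Gamma$ gives a section of a line bundle which has negative degree or is non-trivial of degree zero. Removing $\Gamma$ lowers $t$ by three and each positive multiplicity on $\Gamma$ by one.

We alternately move some of the remaining triple points to general points of $\Gamma$, and remove $\Gamma$:
\[
\begin{array}{l|cccccc}
\text{degree }t&17&14&11&8&5&2\\ \hline
\text{triple points moved to }\Gamma&17&3&4&5&1&0\\
\text{total multiplicity on }\Gamma&51&43&35&26&17&7
\end{array}
\]
This uses $30$ points, and the last row is always at least $3t$. Neither operation lowers the dimension of the linear system. The final system is empty, since a conic cannot contain $\Gamma$.
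\end{proof}

\subsection{A graded module with three pieces}

Let $\psi\colon S\to\Pp(U)=\Pp^5$ be the morphism defined by $L$. Fix a smooth surface $Y\subset\Pp^5$ with $H^1(\Oc_Y)=0$. After moving $Y$ by a general projectivity, we have
\begin{equation}\label{eq:disj}
Y\cap\psi(S)=\emptyset.
\end{equation}
Put $R:=\Sym U$. For $a\gg0$, the graded $R$-module
\[
M:=\bigoplus_{i\ge0}T_i,\qquad T_i:=H^0(\Oc_Y(a+i)),
\]
has a linear resolution \cite{EG}. In particular, it is generated in degree $0$, its relations are generated in degree $1$, and the syzygies among them are generated in degree $2$. We fix such an $a$, large enough that the sheaves $\Oc_Y(a+i)$, $i\ge 0$, have no higher cohomology.

Let $T:=M/M_{\ge3}=T_0\oplus T_1\oplus T_2$, and let $\Def(T)$ be its deformation functor as a graded $R$-module.

\begin{lemma}\label{lem:T}
One has $\Hilb_Y\cong\Def(T)$.
\end{lemma}

\begin{proof}
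By (D1), the section $1$ extends to any deformation of the sheaf $\Oc_Y$ on $\Pp^5_A$, and it generates that deformation. So $\Hilb_Y$ is the deformation functor of the sheaf $\Oc_Y$. Given $Y_A$, the module $\bigoplus_{i\ge0}H^0(\Oc_{Y_A}(a+i))$ is a deformation of $M$. Its first three pieces form a deformation of $T$.

Conversely, let $T_A$ be a deformation of $T$. Define $M_A$ to be the module generated by $T_{0,A}$ with relations $\ker(T_{0,A}\otimes U\to T_{1,A})$. Then $M_A\otimes k=M$. The surjection $(M_A)_2\to T_{2,A}$ has free target and is bijective after tensoring with $k$, so it is bijective. Since $(M_A)_2$ is free, all degree-two syzygies among the relations of $M$ lift to $A$. They generate all the syzygies, so $M_A$ is flat. Its sheaf is a deformation of $\Oc_Y$.

The two constructions are mutually inverse, because a flat deformation of $M$ is again presented by its relations of degree one.
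\end{proof}

\subsection{The bundle attached to $T$}

Multiplication gives an injection $\mu\colon T_1\to T_2\otimes U^\vee$. Put $V:=\coker\mu$, and consider the composition
\[
\varphi\colon T_2\otimes\Oc_S(-L)\longrightarrow T_2\otimes U^\vee\otimes\Oc_S\longrightarrow V\otimes\Oc_S .
\]
It is injective on every fibre. Indeed, let $x\in U^\vee$ represent a point of $\psi(S)$, and suppose that $t_2\otimes x=\mu(t_1)$. Then $t_1$ is killed by all linear forms vanishing at $x$. By \eqref{eq:disj} these forms have no common zero on $Y$, so $t_1=0$ and $t_2=0$. Thus we have an exact sequence of vector bundles
\begin{equation}\label{eq:B}
0\to T_2\otimes\Oc_S(-L)\stackrel{\varphi}{\longrightarrow}V\otimes\Oc_S\to\cB\to0 .
\end{equation}

Twist \eqref{eq:B} by $K-L$. Since $H^1(K-L)=H^1(L)^\vee=0$, Serre duality gives
\begin{equation}\label{eq:Ext}
\Ext^1(\Oc_S(L-K),\cB)=\ker\big(T_2\otimes H^0(2L)^\vee\to V\otimes U^\vee\big).
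\end{equation}
The map here is the restriction to $T_2\otimes U^\vee\otimes U^\vee$, followed by the projection to $V\otimes U^\vee$.

By Assumptions \ref{ass}(ii), the multiplication $T_0\to T_2\otimes(\Sym^2U)^\vee$ lifts to a map
\[
\xi\colon T_0\to T_2\otimes H^0(2L)^\vee .
\]
The restriction of $\xi$ to $T_2\otimes U^\vee\otimes U^\vee$ takes values in $\mu(T_1)\otimes U^\vee$. Hence $\xi$ takes values in \eqref{eq:Ext}, and it defines an extension
\begin{equation}\label{eq:F}
0\to\cB\to\cF\to T_0\otimes\Oc_S(L-K)\to0 .
\end{equation}
Let $\sigma\colon V\otimes\Oc_S\to\cB\to\cF$ be the composition.

\begin{prop}\label{prop:pair}
One has $\Def(S,\cF,\sigma)\sim\Def(T)$.
\end{prop}

\begin{proof}
Fix a versal formal deformation of $S$. Its base $R_0$ is a power series ring over $\Lambda$. Over $R_0$, fix an extension of $L$, a lifting of the basis of $U$, and a complement to $\Sym^2U$ in $H^0(2L)$. This is possible by (D1), (D2) and Assumptions \ref{ass}.

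Let $\cD(A)$ be the set of triples consisting of:
\begin{itemize}
\item a local $\Lambda$-homomorphism $R_0\to A$, which gives $S_A$ and $L_A$;
\item a lifting $\varphi_A$ of $\varphi$, with cokernel $\cB_A$;
\item a lifting $\xi_A\in\Ext^1(T_0\otimes\Oc(L_A-K_A),\cB_A)$ of $\xi$.
\end{itemize}
We show that $\cD$ maps smoothly to both functors.

The map $\varphi_A$ is the same thing as a lifting $T_2\otimes U^\vee\otimes A\to V\otimes A$ of the projection. Its kernel $T_{1,A}$ is free. By relative duality, formula \eqref{eq:Ext} holds over $A$. Therefore the part of $\xi_A$ on the chosen complement is arbitrary. The part on $\Sym^2U$ is exactly a map $T_0\otimes U\otimes A\to T_{1,A}$ which makes
\[
(T_0\otimes A)\oplus T_{1,A}\oplus(T_2\otimes A)
\]
a deformation of the $R$-module $T$.

This defines $\cD\to\Def(T)$, and this morphism is smooth. Indeed, given a lifting $T_{A'}$ of the module, it suffices to lift the map $R_0\to A$, the arbitrary part of $\xi_A$, and the bases of $T_{0,A}$, $T_{2,A}$ and $\coker(T_{1,A}\to T_{2,A}\otimes U^\vee)$.

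The construction \eqref{eq:B}, \eqref{eq:F} over $A$ defines $\cD\to\Def(S,\cF,\sigma)$. Let $(S_A,\cF_A,\sigma_A)$ come from an element of $\cD(A)$, and let $(S_{A'},\cF_{A'},\sigma_{A'})$ be any lifting of it.

\begin{claim}\label{cl:rank}
The sheaf $\coker\sigma_{A'}$ is flat over $A'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rank}]
Let $J=\ker(A'\to A)$. The snake lemma gives an exact sequence
\[
\ker\sigma_A\stackrel{\partial}{\longrightarrow}J\otimes_k\coker\sigma\to\coker\sigma_{A'}\to\coker\sigma_A\to0 .
\]
Here $\ker\sigma_A=T_2\otimes\Oc(-L_A)$ and $\coker\sigma=T_0\otimes\Oc_S(L-K)$. So $\partial$ is a matrix with entries in $H^0(2L-K)$, and it vanishes by Assumptions \ref{ass}(iii). Since $\coker\sigma_A$ is flat over $A$, the local criterion of flatness proves the claim.
\end{proof}

It follows that the cokernel, the image and the kernel of $\sigma_{A'}$ are vector bundles lifting those of $\sigma_A$. By versality, $S_{A'}$ is induced by a lifting $R_0\to A'$. By (D2), the given identifications of $\ker\sigma_A$ and $\coker\sigma_A$ with sums of line bundles lift to $A'$. The inclusion of $\ker\sigma_{A'}$ and the extension class of $\cF_{A'}$ then give $\varphi_{A'}$ and $\xi_{A'}$. Hence $\cD\to\Def(S,\cF,\sigma)$ is smooth.
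\end{proof}

\begin{lemma}\label{lem:coh}
One has $H^1(\cF(K))=H^2(\cF(K))=0$. Moreover, the images of the sections of $\cF(K)$ generate its quotient $T_0\otimes\Oc_S(L)$.
\end{lemma}

\begin{proof}
Twisting \eqref{eq:B} by $K$ gives
\[
0\to H^1(\cB(K))\to T_2\otimes U^\vee\to V\to H^2(\cB(K))\to0 .
\]
So $H^1(\cB(K))=T_1$ and $H^2(\cB(K))=0$. Since $H^1(L)=H^2(L)=0$, sequence \eqref{eq:F} now gives $H^2(\cF(K))=0$ and an exact sequence
\[
H^0(\cF(K))\to T_0\otimes U\to T_1\to H^1(\cF(K))\to0 .
\]
The middle map is the cup product with $\xi$. Under Serre duality this is the contraction of $\xi$ with $U$, so up to sign it is the multiplication of $T$. It is therefore onto, and its kernel consists of the linear relations of $M$. These generate the kernel of $T_0\otimes\Oc_{\Pp^5}(1)\to\Oc_Y(a+1)$, which is all of $T_0\otimes\Oc_{\Pp^5}(1)$ away from $Y$. We conclude by \eqref{eq:disj}.
\end{proof}

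\section{Scrolls over blow-ups of the plane and their Hilbert schemes}\label{S:scrolls}

The bundle $\cF$ is not ample, and its rank depends on $Y$. We remove both defects by applying the following proposition twice.

\subsection{Changing the bundle}

\begin{prop}\label{prop:transfer}
Let $\cF$ be any vector bundle on a rational surface $S$ with $H^1(\cF(K))=H^2(\cF(K))=0$, and let $\sigma\colon V\otimes\Oc_S\to\cF$ be any map. Let $D$ be a divisor such that
\begin{equation}\label{eq:D}
\begin{gathered}
H^1(D)=H^2(D)=H^1(D-K)=0,\\
H^1(\cF^\vee(D))=H^1(\cF^\vee(D-K))=0 .
\end{gathered}
\end{equation}
Put $\cP:=\Oc_S(D)^{\oplus m}$. Suppose that $\tau\colon V\otimes K\to\cP$ gives an exact sequence of sheaves
\begin{equation}\label{eq:univ}
0\to V\otimes K\xrightarrow{(\tau,\sigma)}\cP\oplus\cF(K)\to\cE\to0 .
\end{equation}
Then $H^2(\cE)=0$ and $\Def^s(S,\cE)\sim\Def(S,\cF,\sigma)$.
\end{prop}

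\begin{proof}
Let $\cD$ be the deformation functor of $(S,\cF,\sigma,\tau)$. Since $H^1(D-K)=0$, the morphism $\cD\to\Def(S,\cF,\sigma)$ is smooth by (D1).

An element of $\cD(A)$ gives a sequence \eqref{eq:univ} over $A$, with flat cokernel $\cE_A$. The middle term has no higher cohomology. Hence $H^2(\cE_A)=0$, and the coboundary map is an isomorphism
\[
\delta_A\colon H^1(\cE_A)\stackrel{\sim}{\longrightarrow}V\otimes H^2(K_A)=V\otimes A .
\]
In particular $H^1(\cE_A)$ is free, so we have a morphism $\cD\to\Def^s(S,\cE)$. It remains to prove that it is smooth.

Let $(S_{A'},\cE_{A'})$ be a lifting of $(S_A,\cE_A)$ in $\Def^s(S,\cE)$. The differential in \eqref{eq:complex} vanishes, so relative duality gives
\[
\Ext^1(\cE_{A'},V\otimes K_{A'})=\Hom_{A'}(H^1(\cE_{A'}),V\otimes A'),
\]
and likewise over $A$. This identification sends an extension to its coboundary map, and it commutes with restriction to $A$. Lifting $\delta_A$, we obtain an extension
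\begin{equation}\label{eq:lift}
0\to V\otimes K_{A'}\to\widetilde\cE\to\cE_{A'}\to0
\end{equation}
which restricts to the given one over $A$. Thus $\widetilde\cE$ is a lifting of $\cP_A\oplus\cF_A(K_A)$.

By \eqref{eq:D}, Serre duality and $H^1(\Oc_S)=0$, we have
\[
\Ext^1(\cP,\cP\oplus\cF(K))=\Ext^1(\cP\oplus\cF(K),\cP)=0 .
\]
By (D1), the inclusion of $\cP_A$ and the projection onto it lift to maps $\cP_{A'}\to\widetilde\cE\to\cP_{A'}$. Their composition is an automorphism, because it lifts the identity. So the splitting lifts: $\widetilde\cE=\cP_{A'}\oplus\cF_{A'}(K_{A'})$, where $\cF_{A'}$ lifts $\cF_A$. The two components of the first map in \eqref{eq:lift} are the required liftings of $\tau_A$ and $\sigma_A$.
\end{proof}

From now on, let $S_0$ be a surface as in Lemma \ref{lem:30}, and let $S\to S_0$ be any birational morphism from a smooth projective surface. Let $H$ be the pull-back to $S$ of the class of a line.

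\begin{cor}\label{cor:G}
For every $(Z,z)$ there is a non-zero, globally generated vector bundle $\cG$ on $S$ with $\Def^s(S,\cG)\sim(Z,z)$.
\end{cor}

\begin{proof}
Suppose first that $S=S_0$. Take $Y$ as in Theorem \ref{thm:V}, and $(\cF,\sigma)$ as in Section \ref{S:vb}. By Lemma \ref{lem:coh}, Proposition \ref{prop:transfer} applies. Choose $D$ sufficiently ample, $m$ large, and $\tau$ injective on every fibre. The cokernel $\cG$ in \eqref{eq:univ} is then a vector bundle, and
\[
\Def^s(S,\cG)\sim\Def(S,\cF,\sigma)\sim\Def(T)\cong\Hilb_Y\sim(Z,z).
\]
The cokernel of $\cP\to\cG$ is $(\coker\sigma)(K)=T_0\otimes\Oc_S(L)$. The sections of $\cP$ generate $\cP$, and those of $\cF(K)$ generate this cokernel by Lemma \ref{lem:coh}. Hence $\cG$ is globally generated.

In general, $S\to S_0$ is a sequence of point blow-ups. For one such blow-up $b\colon S'\to S''$, (D3) gives a morphism $\Def^s(S',b^*\cG)\to\Def^s(S'',\cG)$. It is smooth, because the section to be blown up can always be lifted. So the pull-back of $\cG$ has the required properties.
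\end{proof}

\subsection{The singularities of the Hilbert scheme}

\begin{theo}\label{thm:main}
Let $S$ be a smooth projective surface over $k$ with a birational morphism to the blow-up of $\Pp^2$ at $30$ general points. Let $r\ge1$. For every scheme $Z$ of finite type over $\ZZ$ and every $z\in Z(k)$, there is a smooth, linearly normal variety $X=\Pp(\cE)\subset\Pp^n$ of dimension $r+1$ such that
\[
\Hilb_X\sim(Z,z).
\]
Here $\cE$ is a sheaf of rank $r$ on $S$, and:
\begin{itemize}
\item[(i)] if $r\ge2$, then $\cE$ is a vector bundle, so $X$ is a scroll over $S$;
\item[(ii)] if $r=1$, then $X$ is the blow-up of $S$ at finitely many distinct points;
\item[(iii)] if $r=2$, then $\cE$ can be chosen slope-stable for some polarization, with $\Ext^2(\cE,\cE)=0$ and $H^2(T_X)=0$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\cG$ be as in Corollary \ref{cor:G}, of rank $\rho\ge1$, and put $W:=H^0(\cG)$. The dual of the evaluation sequence is
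\[
0\to\cG^\vee\to W^\vee\otimes\Oc_S\stackrel{\sigma}{\longrightarrow}\cQ\to0 .
\]
We have $H^0(\cQ^\vee)=H^1(\cQ^\vee)=0$, that is, $H^2(\cQ(K))=H^1(\cQ(K))=0$. By dualizing, a deformation of $(S,\cQ,\sigma)$ is the same as a deformation of $(S,\cG)$ together with a lifting of the basis of $W$. Forgetting this lifting is a smooth morphism to $\Def^s(S,\cG)$. Hence
\begin{equation}\label{eq:Q}
\Def(S,\cQ,\sigma)\sim(Z,z).
\end{equation}

\smallskip
\noindent\emph{Construction of $X$.} Put $m:=\rho+r$. Choose $D$ satisfying \eqref{eq:D} for $\cQ$, with $D$ and $D-K$ very ample. Let $\tau\colon W^\vee\otimes K\to\cP=\Oc_S(D)^{\oplus m}$ be general, and let $\tau_0$ be its restriction to $\cG^\vee(K)$.

The bundle $\mathcal Hom(\cG^\vee(K),\cP)$ is a quotient of $\mathcal Hom(W^\vee\otimes K,\cP)$, which is a sum of copies of the very ample bundle $D-K$. So, as $\tau$ varies, $\tau_0$ takes every first-order jet at every point of $S$. Among $m\times\rho$ matrices, the non-injective ones have codimension $r+1$, and those of rank at most $\rho-2$ have codimension at least $6$. A dimension count now gives the following, in any characteristic. If $r\ge2$, then $\tau_0$ is injective on every fibre. If $r=1$, then $\tau_0$ drops rank by one at finitely many points, transversally.

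Since $\sigma$ is onto, the sheaf $\cE=\coker(\tau,\sigma)$ fits in the exact sequence
\begin{equation}\label{eq:E}
0\to\cG^\vee(K)\stackrel{\tau_0}{\longrightarrow}\Oc_S(D)^{\oplus m}\to\cE\to0 .
\end{equation}
For $r\ge2$ it is a vector bundle. For $r=1$, near each point where $\tau_0$ drops rank it is isomorphic to the ideal of that point. So $X:=\Pp(\cE)$ is as in (i) or (ii). By \eqref{eq:E}, $X$ is a closed subvariety of $\Pp(\cP)=S\times\Pp^{m-1}$, on which $\Oc_{\Pp(\cP)}(1)$ is very ample. We embed $X$ in $\Pp^n$ by the complete system $H^0(\Oc_X(1))=H^0(\cE)$. Proposition \ref{prop:transfer} and \eqref{eq:Q} give
\begin{equation}\label{eq:DefE}
\Def^s(S,\cE)\sim(Z,z).
\end{equation}

\smallskip
\noindent\emph{The Hilbert scheme at $[X]$.} The projection $f\colon X\to S$ satisfies $Rf_*\Oc_X=\Oc_S$ and $Rf_*\Oc_X(1)=\cE$. By (D3), an embedded deformation $X_A$ determines $S_A$, and $\cE_A:=f_*\Oc_{X_A}(1)$ is a flat deformation of $\cE$. The natural map $X_A\to\Pp(\cE_A)$ is an isomorphism, since it is one over $k$ and $X_A$ is flat. The coordinates of $\Pp^n_A$ lift a basis of $H^0(\cE)$. So we have a morphism
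\[
\Hilb_X\to\Def^s(S,\cE).
\]

Let $(S_{A'},\cE_{A'})$ be a lifting of $(S_A,\cE_A)$ in $\Def^s(S,\cE)$. Then $\Pp(\cE_{A'})$ is flat over $A'$. This is clear for $r\ge2$; for $r=1$ it is locally a relative divisor in a $\Pp^1$-bundle. By \eqref{eq:complex}, the coordinates lift to sections of $\cE_{A'}$, and these embed $\Pp(\cE_{A'})$ as a lifting of $X_A$. Hence the morphism is smooth, and \eqref{eq:DefE} gives $\Hilb_X\sim(Z,z)$.

\smallskip
\noindent\emph{Proof of} (iii). Let $r=2$, so that $m\ge3$. We take $D=D_0+\nu H$, where $D_0$ is a large multiple of an ample divisor. By Fujita's vanishing theorem \cite{Fu}, we can fix $D_0$ so that all the conditions on $D$ hold for every $\nu\ge0$, and so that
\begin{equation}\label{eq:Fuj}
H^1\big(\cG(c_1(\cG)-\rho K+mD_0+jH)\big)=0\quad\text{for all }j\ge0 .
\end{equation}
By \eqref{eq:E}, we have $c_1:=c_1(\cE)=c_1(\cG)-\rho K+mD_0+m\nu H$. Thus $c:=c_1\cdot H$ equals $m\nu$ plus a constant. Choose $\nu$ so large that
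\begin{equation}\label{eq:nu}
D\cdot H<c/2\le m\nu .
\end{equation}

Suppose that $\cE$ has a torsion-free quotient of rank one, with determinant $B$ and $i:=B\cdot H\le c/2$. This quotient is globally generated, so $|B|$ has finite base locus. A general member of $|B|$ is then the strict transform of a plane curve of degree $i$ (empty if $i=0$). Hence $iH-B$ is effective, and $\cE^\vee(iH)=\cE(iH-c_1)$ has a non-zero section.

On the other hand, $H^0(D+iH-c_1)=0$, because this class has negative $H$-degree by \eqref{eq:nu}. Also
\[
H^1(\cG^\vee(K+iH-c_1))=H^1(\cG(c_1-iH))^\vee=0,
\]
by \eqref{eq:Fuj} with $j=m\nu-i\ge 0$. So \eqref{eq:E} gives $H^0(\cE(iH-c_1))=0$, a contradiction.

Therefore every rank-one subsheaf of $\cE$ has $H$-degree at most $(c-1)/2$. The degrees of these subsheaves with respect to a fixed ample divisor $H_1$ are bounded above. Hence $\cE$ is stable for $H_\varepsilon=H+\varepsilon H_1$, for small rational $\varepsilon>0$. Since $K\cdot H=-3$, we may assume $K\cdot H_\varepsilon<0$. Stability then gives $\Ext^2(\cE,\cE)=\Hom(\cE,\cE(K))^\vee=0$. Finally, $Rf_*T_{X/S}=\mathcal End(\cE)/\Oc_S$ and $H^2(T_S)=0$, so $H^2(T_X)=0$.
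\end{proof}

In a moduli space of stable bundles on $S$, the \emph{Brill--Noether locus} of bundles with at least $h$ independent sections has a natural determinantal scheme structure \cite{CM}.

\begin{cor}\label{cor:BN}
Let $S$ be as in Theorem \ref{thm:main}. For every $(Z,z)$, the singularity of $Z\times\Spec k$ at $z$ occurs, up to smooth parameters, on a Brill--Noether locus of stable rank-two bundles on $S$, at a smooth point of the moduli space.
\end{cor}

\begin{proof}
Take $\cE$ as in Theorem \ref{thm:main}(iii), and $h=h^0(\cE)$. Near $[\cE]$ the locus is defined by $d=0$ in \eqref{eq:complex}. So it represents the deformations of $\cE$ on the fixed surface $S$ to which all sections extend. The proof of \eqref{eq:DefE} is unchanged if one allows only $k$-algebras $A$ and only the trivial deformation of the surface.
\end{proof}

\begin{rem}
The generality required of the thirty points is that of Lemma \ref{lem:30}, so it does not depend on $(Z,z)$. The integer $n$ and the polarization in (iii) do depend on $(Z,z)$. By elementary transformations, the theorem applies to the blow-up of any $\FF_e$ at $e+29$ or more general points.
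\end{rem}

\section{Scrolls over Hirzebruch and del Pezzo surfaces}\label{S:tame}

We now show that some hypothesis on the base is needed. The first lemma also shows that bundles on a rational surface, taken without their sections, never satisfy Murphy's law over $\ZZ$. The vanishing in its proof is due to Walter \cite[\S 2]{W}.

\begin{lemma}\label{lem:lift}
Let $\mathcal S$ be a smooth projective deformation of a rational surface $S$ over a complete discrete valuation ring with residue field $k$. Then every vector bundle $\cM$ on $S$ extends to $\mathcal S$.
\end{lemma}

\begin{proof}
By (D3) we may blow up a section. So assume that $S$ has a morphism to $\Pp^1$ with generic fibre a projective line. On that fibre $\cM$ splits as $\bigoplus\Oc(a_i)$, with $a_1\ge a_2\ge\cdots$. Saturating the partial sums gives a filtration $\cM_1\subset\cM_2\subset\cdots$ of $\cM$. Its quotients $\mathcal N_i$ are torsion-free of rank one and of fibre degree $a_i$.

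Each $\mathcal N_i$ is a twisted ideal sheaf of a finite subscheme. It extends flatly to $\mathcal S$, because line bundles extend and the relative Hilbert scheme of points is smooth. Restriction to the generic fibre shows that
\[
\Ext^2(\mathcal N_i,\cM_{i-1})=\Hom(\cM_{i-1},\mathcal N_i(K))^\vee=0 .
\]
So the class of the extension $\cM_i$ lifts once $\cM_{i-1}$ has been extended. We conclude by induction.
\end{proof}

\begin{theo}\label{thm:tame}
Let $X=\Pp(\cE)\subset\Pp^n_k$ be a scroll of any dimension over a Hirzebruch surface or a del Pezzo surface $S$.
\begin{itemize}
\item[(i)] If $k$ has positive characteristic, then $X$ lifts to a smooth subscheme of $\Pp^n_{W(k)}$.
\item[(ii)] If $S$ is a Hirzebruch surface, then every irreducible component of the Hilbert scheme of $\Pp^n_k$ through $[X]$, with its reduced structure, is unirational.
\end{itemize}
\end{theo}

\begin{proof}
\emph{Hirzebruch surfaces.} Let $\pi\colon\FF_e\to\Pp^1$ be the ruling and $C_e$ a minimal section. Since $\cE$ is globally generated, $\cB:=\pi_*\cE$ commutes with base change, and $\pi^*\cB\to\cE$ is onto. The kernel has no cohomology on any fibre, so it restricts to a sum of copies of $\Oc(-1)$. Thus there is an exact sequence
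\[
0\to(\pi^*\mathcal A)(-C_e)\to\pi^*\cB\to\cE\to0 ,
\]
where $\mathcal A$ and $\cB$ are sums of line bundles on $\Pp^1$. As $H^0(\cE)=H^0(\cB)$, the scroll is given by a point of
\[
H^0\big(\Pp^1,\mathcal A^\vee\otimes\cB\otimes(\Oc\oplus\Oc(-e))\big)\times H^0(\Pp^1,\cB)^{n+1}.
\]
This is the set of $k$-points of an affine space over $\ZZ$. The points which define a vector bundle and an embedding form an open subscheme $\Omega$, and $\Omega$ maps to the Hilbert scheme. Every $k$-point of $\Omega$ lifts to $W(k)$, which proves (i).

By (D3), the geometric generic point of a component through $[X]$ is again a scroll over a Hirzebruch surface. So it lies in the image of $\Omega_k$ for some choice of $e,\mathcal A,\cB$. Since $\Omega_k$ is irreducible, it dominates the component. This proves (ii).

\smallskip
\noindent\emph{Del Pezzo surfaces.} Here $-K$ is ample, and $H^1(jK)=0$ for all $j\in\ZZ$ (see \cite[III.3]{Ko}). The module $\bigoplus_jH^0(\cE(-jK))$ is finitely generated over the anticanonical ring. A set of generators gives an exact sequence
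\[
0\to\cM\to\cP\to\cE\to0,\qquad\cP=\bigoplus_i\Oc_S(j_iK),
\]
with $H^1(\cM(jK))=0$ for all $j$. By Serre duality, $H^1(\cM^\vee\otimes\cP)=0$.

Lift $S$ to $W(k)$, and lift $\cM$ by Lemma \ref{lem:lift}. By the last vanishing, the inclusion $\cM\to\cP$ lifts, and its cokernel lifts $\cE$. Every section of $\cE$ comes from $\cP$, and the sections of $\cP$ lift. In particular the $n+1$ sections which embed $X$ lift, and they embed the lifted projective bundle.
\end{proof}

\begin{rem}
By Lemma \ref{lem:lift} and (D1), every scroll over $\FF_e$ with $H^1(\cE)=0$ is a flat limit of scrolls over $\FF_0$ or $\FF_1$. Fania and Flamini \cite{FF} found this for their family by an explicit degeneration.
\end{rem}

\section{Examples}\label{S:ex}

Let $S$ be the blow-up of $\Pp^2$ at $30$ general points. In each example, $X$ is a smooth, linearly normal threefold scroll over $S$ with $H^2(T_X)=0$, given by Theorem \ref{thm:main} with $r=2$.

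\medskip
\noindent (1) Take $k=\mathbb C$ and $Z=\Spec\ZZ[t]/(t^q)$. Then $[X]$ lies on a single component of the Hilbert scheme, and this component has multiplicity $q$. So every positive integer is the multiplicity of a component parametrizing smooth rational threefold scrolls.

\medskip
\noindent (2) Take $k=\mathbb C$, and let $Z$ be a union of coordinate subspaces of dimensions $1,2,\dots,q$ which pairwise meet only at the origin $z$. Then the Hilbert scheme has exactly $q$ branches at $[X]$, and their dimensions are consecutive integers. In particular, $X$ lies on $q$ distinct components.

\medskip
\noindent (3) Take $k$ of characteristic $p$ and $Z=\Spec\ZZ/p^q$. The embedded threefold $X\subset\Pp^n$ lifts to $W(k)/p^q$, but to no $A$ in which $p^q\neq0$. As an abstract variety, $X$ lifts to $W(k)$. By Theorem \ref{thm:tame}, no scroll over a Hirzebruch or del Pezzo surface behaves in this way.

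\medskip
Taking $r=1$ gives smooth rational surfaces with the same three behaviours.

\end{document}
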